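\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\w}{\omega}
\newcommand{\mon}{\omega^{\uparrow\omega}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[$o$-Boundedness of products under near coherence]{$o$-Boundedness of products under near coherence of filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

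\begin{document}

\begin{abstract}
We prove that the principle NCF of near coherence of filters is equivalent to the existence of a number $m$ such that, for arbitrary topological groups $G$ and $H$, the product $G\times H$ is $o$-bounded whenever $G^m$ and $H^m$ are. One can take $m=1$ for solvable groups, for $\sigma$-balanced groups, and for subgroups of products of locally compact groups. For these classes this answers a question of T.~Banakh, D.~Repov\v{s}, and L.~Zdomskyy. Both results rest on the following fact: under NCF there is a single $m$ such that every finitely dominating family of nondecreasing functions is $m$-dominating.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the question, raised by T.~Banakh, D.~Repov\v{s}, and L.~Zdomskyy in \cite{BRZ}, whether near coherence of filters implies that squares of $o$-bounded groups are $o$-bounded. We answer it affirmatively for several classes of non-commutative groups. For arbitrary groups we obtain an affirmative answer up to a fixed finite power.

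A topological group $G$ is {\em $o$-bounded} (or {\em Menger-bounded}) if to each sequence $\la O_n\ra_{n\in\w}$ of neighborhoods of the unit one can assign finite sets $\Phi_n\subset G$ with $G=\bigcup_{n\in\w}\Phi_nO_n$. The notion is due to O.~Okunev and M.~Tkachenko, see \cite{Tk98}. Consistently, it is not preserved by products \cite{BNS,Ts06}. The following theorem was obtained by M.~Machura, S.~Shelah, and B.~Tsaban \cite{MST}; the hypothesis stated here is due to H.~Mildenberger \cite{Mi08}.

\begin{theorem}\label{mst}
If $\mathfrak r\ge\dd$, then for every $k\ge1$ there is a subgroup $G$ of $\IZ^\w$ such that $G^k$ is $o$-bounded and $G^{k+1}$ is not.
\end{theorem}

Results in the positive direction are tied to the principle NCF. It says that for any two free ultrafilters $\U,\V$ on $\w$ there is a monotone surjection $\varphi:\w\to\w$ with $\varphi(\U)=\varphi(\V)$. Allowing arbitrary finite-to-one maps gives the same principle \cite{Bl86}. NCF is consistent with ZFC \cite{BS87}. It follows from $\mathfrak u<\mathfrak g$ and is strictly weaker than this inequality \cite{MS09}.

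NCF is equivalent to the productivity of $o$-boundedness for subrings of $\mathbb R^\w$ \cite{BNS}. It is also equivalent to the productivity of the class of subgroups of $\IZ^\w$ all of whose finite powers are $o$-bounded \cite{HTZ}. It was shown in \cite{BRZ} that under NCF an $o$-bounded free topological group has $o$-bounded finite powers. For arbitrary groups the closest result requires $\mathfrak u<\mathfrak g$: in this case the $o$-boundedness of $G^2$ implies that of all finite powers of $G$. This is due to Banakh and Zdomskyy \cite{BZ06,BZs} and, independently, to Mildenberger and Shelah, see \cite[\S1]{MST}.

We call a subset $B$ of a topological group {\em balanced} if for every neighborhood $V$ of the unit there is a neighborhood $W$ of the unit with $bWb^{-1}\subset V$ for all $b\in B\cup B^{-1}$. A group is {\em $\sigma$-balanced} if it is a countable union of balanced subsets. Examples are groups with small invariant neighborhoods, $\sigma$-compact groups, groups of units of Banach algebras, and all subgroups of these. A topological group will be called {\em admissible} if it is of one of the following kinds:
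\begin{itemize}
\item[(a)] a $\sigma$-balanced group;
\item[(b)] a subgroup of a product of locally compact groups;
\item[(c)] a subgroup of a Polish group $\Gamma$ which has closed normal subgroups $\{1\}=\Gamma_0\subset\dots\subset\Gamma_n=\Gamma$ with $\sigma$-balanced quotients $\Gamma_{i+1}/\Gamma_i$;
\item[(d)] a solvable group.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item NCF holds;
\item There is $m\ge1$ such that, for all topological groups $G$ and $H$, the product $G\times H$ is $o$-bounded whenever $G^m$ and $H^m$ are $o$-bounded;
\item The product of any two $o$-bounded admissible groups is $o$-bounded.
\end{enumerate}
\end{theorem}

The proof also shows that under NCF the $o$-boundedness of $G^m$ implies that of all finite powers of $G$. Thus the hierarchy of Theorem~\ref{mst} has finite height, even in the class of all topological groups. We have not been able to prove (2) with $m=1$, so the question from \cite{BRZ} is not settled here in full generality.

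The number $m$ has a combinatorial origin. Following A.~Blass (see \cite{Ts02}), a family $\Y\subset\w^\w$ is {\em $m$-dominating} if the maxima of its $m$-tuples form a dominating family. It is {\em finitely dominating} if the maxima of its finite subsets do.

\begin{theorem}\label{index}
Under NCF there is $m\ge1$ such that every finitely dominating family of nondecreasing functions is $m$-dominating.
\end{theorem}

A stronger form of Theorem~\ref{index} is proved in Section~\ref{s_large}. In Section~\ref{s_mult} we apply it to multicovered spaces, and hence to arbitrary groups. Section~\ref{s_frames} gives a criterion under which a single product of $m$ group elements can replace an $m$-tuple, and Section~\ref{s_adm} verifies this criterion for admissible groups. In Section~\ref{s_meas} an argument of the same kind characterizes NCF in terms of measures. Theorem~\ref{main} is proved in Section~\ref{s_final}.

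\section{Small and large families of functions}\label{s_large}

By $\mon$ we denote the set of nondecreasing functions $\w\to\w$. All ultrafilters are free ultrafilters on $\w$. We write $f\le^*g$ if $f(n)\le g(n)$ for almost all $n$, and $f\le_\U g$ if this holds on a set from $\U$. The relations $<^*$ and $<_\U$ are defined similarly. For an infinite set $R\subset\w$ let $\nu_R(n)=\min\{r\in R:r\ge n\}$.

Blass \cite{Bl86} proved that under NCF some ultrafilter is generated by fewer than $\dd$ sets. {\em In Sections~\ref{s_large}--\ref{s_adm} we assume NCF and fix an ultrafilter $\U$ with a base $\B$ of cardinality $\kappa<\dd$.}

A family $\Y\subset\mon$ is {\em small} if there is $b\in\w^\w$ such that $y\le_\U b$ for all $y\in\Y$. Otherwise $\Y$ is {\em large}; this means that for every $f$ there is $y\in\Y$ with $f<_\U y$. The next two statements are known, see \cite{Ke76,Bl86,BST}. We include their short proofs.

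\begin{lemma}\label{basic}
\begin{enumerate}
\item A union of fewer than $\dd$ small families is small.
\item $\U$ is a $P$-point: for any sets $A_n\in\U$, $n\in\w$, there is $A\in\U$ such that all differences $A\setminus A_n$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to find a $\le_\U$-bound for a set $\mathcal K\subset\mon$ with $|\mathcal K|<\dd$. Choose $b\in\mon$ which is pointwise below none of the functions $f\circ\nu_R$, where $f\in\mathcal K$ and $R\in\B$. If $b\le f$ on some $R\in\B$, then $b\le b\circ\nu_R\le f\circ\nu_R$. Hence $f<_\U b$ for all $f\in\mathcal K$.

(2) We may assume that the sets $A_n$ decrease. By (1) there is $b$ with $\nu_{R\cap A_n}(n)\le b(n)$ for $\U$-many $n$, for every $R\in\B$. The set $A=\bigcup_{n\in\w}A_n\cap[0,b(n)]$ meets every $R\in\B$, so $A\in\U$. Each $A\setminus A_n$ is finite.
\end{proof}

\begin{proposition}\label{fd}
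A family $\Y\subset\mon$ is large if and only if it is finitely dominating.
\end{proposition}

\begin{proof}
A small family is clearly not finitely dominating. Conversely, suppose that $\Y$ is not finitely dominating. Then there are $b\in\mon$ and an ultrafilter $\V$ containing all the sets $A_y=\{n:y(n)\le b(n)\}$, $y\in\Y$. Take a monotone surjection $\varphi$ with $\varphi(\V)=\varphi(\U)$, and for $R\in\B$ put
$$b_R(n)=b\big(\max\varphi^{-1}(\nu_{\varphi(R)}(\varphi(n)+1))\big).$$
Every $y\in\Y$ satisfies $\varphi(R)\subset\varphi(A_y)$ for some $R\in\B$, and then $y\le b_R$ by monotonicity. By Lemma~\ref{basic}(1), $\Y$ is small.
\end{proof}

The key observation is that countably many large families have a common large minorant.

\begin{lemma}\label{minorant}
For any large families $\Y_i$, $i\in\w$, there is a large family $\ZZ$ such that for all $z\in\ZZ$ and $i\in\w$ some $y\in\Y_i$ satisfies $z\le^*y$.
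\end{lemma}

\begin{proof}
Given $f\in\mon$, choose $y_i\in\Y_i$ with $f<_\U y_i$. Since $\U$ is a $P$-point, there is $R\in\U$ such that, for each $i$, we have $f(r)<y_i(r)$ for almost all $r\in R$. Put
$$z_f(n)=f(\max(R\cap[0,n]))$$
for $n\ge\min R$, and $z_f(n)=0$ otherwise. As $y_i$ is nondecreasing, $z_f\le^*y_i$ for all $i$. As $z_f=f$ on $R$, the family $\ZZ=\{z_f:f\in\mon\}$ is large.
\end{proof}

\begin{theorem}\label{transversal}
There is $m\ge1$ such that for any large families $\Y_1,\dots,\Y_m$ and any $f\in\w^\w$ there are $y_i\in\Y_i$ with $f<^*\max\{y_1,\dots,y_m\}$.
\end{theorem}

\begin{proof}
Suppose that for every $m$ the statement fails for some large families $\Y_{m,1},\dots,\Y_{m,m}$ and some function $f_m$. Choose $f$ with $f_m\le^*f$ for all $m$. Let $\ZZ$ be given by Lemma~\ref{minorant} for the countably many families $\Y_{m,i}$.

By Proposition~\ref{fd} there are $k\ge1$ and $z_1,\dots,z_k\in\ZZ$ with $f<^*\max\{z_1,\dots,z_k\}$. For $i\le k$ take $y_i\in\Y_{k,i}$ with $z_i\le^*y_i$. Then $f_k<^*\max\{y_1,\dots,y_k\}$, a contradiction.
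\end{proof}

Theorem~\ref{index} follows by taking $\Y_1=\dots=\Y_m$. {\em Until the end of Section~\ref{s_adm} the letter $m$ denotes a number given by Theorem~\ref{transversal}.}

\section{Powers of multicovered spaces}\label{s_mult}

We use the terminology of \cite{BZ06,BRZ}. A {\em multicovered space} is a set $X$ together with a family $\mu$ of covers of $X$. For $u\in\mu$, a set is {\em $u$-bounded} if finitely many members of $u$ cover it. The family $\mu$ is assumed to be {\em centered}: for any $u,v\in\mu$ there is $w\in\mu$ such that $w$-bounded sets are both $u$-bounded and $v$-bounded. Finite products carry the products of covers.

The space $X$ is {\em Menger} if for each sequence $\la u_n\ra_{n\in\w}\in\mu^\w$ it can be covered by $u_n$-bounded sets $B_n$. It is {\em Scheepers} if these sets can be chosen so that each finite subset of $X$ lies in one of them. It is {\em $\U$-Menger} if they can be chosen so that $\{n:x\in B_n\}\in\U$ for all $x\in X$. Clearly, $\U$-Menger spaces are Scheepers, and the product of two $\U$-Menger spaces is $\U$-Menger.

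\begin{theorem}\label{power}
If the $m$-th power of a multicovered space $X$ is Menger, then $X$ is $\U$-Menger.
\end{theorem}

\begin{proof}
Fix $\la u_n\ra_{n\in\w}\in\mu^\w$, and choose $v_n\in\mu$ such that $v_n$-bounded sets are $u_k$-bounded for all $k\le n$. For each $i$ the Menger property of $X^m$ yields $v_n$-bounded sets $B_{n,i}$, $n\ge i$, with $X^m=\bigcup_{n\ge i}B_{n,i}^m$. Put $B_n=\bigcup_{i\le n}B_{n,i}$. Then any $m$ points of $X$ lie together in infinitely many of the sets $B_n$.

For $x\in X$ let $y_x(n)=\min\{k\ge n:x\in B_k\}$. These functions are nondecreasing, and the maximum of any $m$ of them has infinitely many fixed points. By Theorem~\ref{transversal} they form a small family. If $b$ is its $\le_\U$-bound, then the sets $C_n=\bigcup_{n\le k\le b(n)}B_k$ are $u_n$-bounded, and $\{n:x\in C_n\}\in\U$ for all $x\in X$.
\end{proof}

A subset $S$ of a topological group $\Gamma$ is {\em $\U$-bounded} if for every sequence $\la O_n\ra_{n\in\w}$ of neighborhoods of the unit there are finite sets $\Phi_n\subset\Gamma$ with $\{n:g\in\Phi_nO_n\}\in\U$ for all $g\in S$. If $S$ is a subgroup, the sets $\Phi_n$ can be chosen in $S$. To see this, apply the definition to neighborhoods $W_n$ with $W_n^{-1}W_n\subset O_n$, and pick a point of $S$ in each of the resulting translates that meets $S$.

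So a group is $\U$-bounded exactly when it is $\U$-Menger with respect to its covers by left translates of neighborhoods of the unit. The Menger property for these covers is $o$-boundedness. Hence we obtain:

\begin{corollary}\label{groups}
If $G$ is a topological group and $G^m$ is $o$-bounded, then $G$ is $\U$-bounded. In particular, all finite powers of $G$ are $o$-bounded.
\end{corollary}

There are no $Q$-points under NCF. Therefore, by \cite[Corollary~9.2]{BRZ}, the free topological group $F(X)$ of a Tychonov space $X$ is $o$-bounded if and only if $X$ is Scheepers with respect to the uniform covers of its universal uniformity. Finite powers of Scheepers multicovered spaces are Menger, so Theorem~\ref{power} also gives:

\begin{corollary}\label{free}
\begin{enumerate}
\item A topological space whose $m$-th power is Menger is Scheepers.
\item The group $F(X)$ is $o$-bounded if and only if $X^m$ is Menger with respect to the uniform covers of the $m$-th power of the universal uniformity of $X$.
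\end{enumerate}
\end{corollary}

\section{Subadditive subgroups}\label{s_frames}

Let $\Gamma$ be an {\em $\w$-bounded} group, that is, one covered by countably many left translates of each neighborhood of the unit. Every $o$-bounded group is $\w$-bounded. A {\em frame} on $\Gamma$ consists of
\begin{itemize}
\item symmetric neighborhoods $V_t$, $t\in\w$, of the unit such that $V_0=\Gamma$ and $V_{t+1}^2\subset V_t$, and
\item finite sets $F_0\subset F_1\subset\cdots$ such that $1\in F_0$ and $\Gamma=\bigcup_{j\in\w}F_jV_t$ for all $t$.
\end{itemize}
The frame {\em refines} a sequence $\la O_t\ra_{t\in\w}$ of neighborhoods if $V_t\subset O_t$ for all $t\ge1$. Every such sequence is refined by some frame. Given a frame, we attach to $g\in\Gamma$ the nondecreasing function
$$\ell_g(t)=\min\{j:g\in F_jV_t\}.$$
We call a set $S\subset\Gamma$ small or large (for this frame) if the family $\{\ell_g:g\in S\}$ is small or large.

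A subgroup $H\subset\Gamma$ is {\em subadditive} for the frame if for any $g,h\in H$ there is $c\in\w$ such that
$$g,h\in F_jV_t\ \text{ and }\ c\le t\le j\quad\Longrightarrow\quad gh^{-1}\in F_{j+c}V_{t-c}.$$
The aim of this section is to prove the following criterion.

\begin{theorem}\label{criterion}
If $H$ is subadditive and the family $\{\ell_g:g\in H\}$ is not dominating, then $H$ is small.
\end{theorem}

Subadditivity allows an error in both indices $j$ and $t$. We merge the two errors by putting
$$\tau_g(y)=\max\{t\le y:g\in F_{2y-t}V_t\}.$$
For fixed $y$, the sets $F_{2y-t}V_t$ decrease as $t$ grows. It follows that
\begin{equation}\label{e1}
y\ge\max\{t,\ell_g(t)\}\ \Ra\ \tau_g(y)\ge t,\qquad\quad \tau_g(y)\ge t\ \Ra\ \ell_g(t)\le2y.
\end{equation}
In particular, the nondecreasing function $\tau_g$ is unbounded.

Suppose that $H$ is subadditive, and let $g,h\in H$ and $c$ be as in the definition. Taking $t=\min\{\tau_g(y),\tau_h(y)\}$ and $j=2y-t$, we get $\tau_{gh^{-1}}\ge\min\{\tau_g,\tau_h\}-c$. Since $\tau_1(y)=y$, induction shows that for each $g$ in the subgroup generated by $h_1,\dots,h_n\in H$ there is a constant $C$ with
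\begin{equation}\label{e2}
\tau_g\ge\min\{\tau_{h_1},\dots,\tau_{h_n}\}-C.
\end{equation}

We shall need a folklore fact about monotone images of ultrafilters.

\begin{lemma}\label{images}
If $\theta,\theta'\in\mon$ are unbounded and $\theta<_\U\theta'$, then $\theta(\U)\ne\theta'(\U)$.
\end{lemma}

\begin{proof}
Let $\theta<\theta'$ on $R\in\U$. Put $a_0=0$ and
$$a_{k+1}=\min\{\theta'(y):y\in R,\ \theta(y)\ge a_k\}>a_k.$$
If $y\in R$ and $a_k\le\theta(y)<a_{k+1}$, then $a_{k+1}\le\theta'(y)\le a_{k+2}$, the second inequality holding by monotonicity. Give the interval $[a_k,a_{k+1})$ the color $k$ mod $3$. Then $\theta(y)$ and $\theta'(y)$ have different colors for all $y\in R$, so the two ultrafilters contain different color classes.
\end{proof}

\begin{lemma}\label{separation}
For every large set $\A\subset\Gamma$ there are large sets $\A',\A''\subset\A$ and $R\in\U$ such that, for all $g\in\A'$ and $h\in\A''$,
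$$|\tau_g(y)-\tau_h(y)|\to\infty\quad\text{as }y\to\infty,\ y\in R.$$
\end{lemma}

\begin{proof}
The sets $Z\subset\w$ for which $\{g\in\A:Z\in\tau_g(\U)\}$ is small form a proper ideal containing all finite sets. Let $\V$ be an ultrafilter disjoint from this ideal. Take a monotone surjection $\varphi$ with $\varphi(\V)=\varphi(\U)$. After composing $\varphi$ with another monotone surjection, we may assume that $|\varphi^{-1}(k)|\to\infty$.

Let $\psi(y)=\min\{n:\varphi(n)\ge\varphi(y)-1\}$. This function is nondecreasing and unbounded. If $\tau_g\ge\psi$ on some $Q\in\B$, then by \eqref{e1},
$$\ell_g(t)\le2\min\{y\in Q:\psi(y)\ge t\}\quad\text{for all }t.$$
So the elements $g$ with $\psi\le_\U\tau_g$ form a small set, and $\A_0=\{h\in\A:\tau_h<_\U\psi\}$ is large.

For $h\in\A_0$ we have $\varphi\circ\tau_h+1<_\U\varphi$. By Lemma~\ref{images}, the image of $\U$ under each of the three functions $\max\{\varphi\circ\tau_h+i,0\}$, $i\in\{-1,0,1\}$, differs from $\varphi(\U)$. Consequently, there are $Q,R''\in\B$ such that
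$$|\varphi(\tau_h(y))-s|\ge2\quad\text{for all }y\in R''\text{ and }s\in\varphi(Q).$$
There are only $\kappa$ pairs $(Q,R'')$. By Lemma~\ref{basic}(1), a single pair works for all $h$ in some large set $\A''\subset\A_0$.

The set $\varphi^{-1}(\varphi(Q))$ belongs to $\V$, so it belongs to $\tau_g(\U)$ for a large set of elements $g\in\A$. Applying Lemma~\ref{basic}(1) again, we find $R'\in\B$ and a large set $\A'\subset\A$ such that $\varphi(\tau_g(y))\in\varphi(Q)$ for all $g\in\A'$ and $y\in R'$.

Put $R=R'\cap R''$. For $g\in\A'$, $h\in\A''$, and $y\in R$, a whole fiber of $\varphi$ lies between $\tau_g(y)$ and $\tau_h(y)$. Both numbers tend to infinity with $y$, and so do the sizes of these fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Choose $b\in\mon$ with $b(t)\ge t$ such that every $g\in H$ satisfies $\ell_g(t)\le b(t)$ for infinitely many $t$. Suppose that $H$ is large. Applying Lemma~\ref{separation} repeatedly, we obtain large sets $\A_1,\dots,\A_m\subset H$ and $R\in\U$ such that
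\begin{equation}\label{e3}
|\tau_g(y)-\tau_h(y)|\to\infty\ \text{ along }R\quad\text{whenever }g\in\A_i,\ h\in\A_j,\ i\ne j.
\end{equation}
Put $\eta=\nu_R\circ b$. By Theorem~\ref{transversal} there are $g_i\in\A_i$ such that
\begin{equation}\label{e4}
\max_{i\le m}\ell_{g_i}(s)>2\eta(2s)\quad\text{for almost all }s.
\end{equation}

Consider the product $g=g_1\cdots g_m\in H$. Each $g_j$ lies in the subgroup generated by $g$ and the $g_i$ with $i\ne j$. By \eqref{e2} there is $C$ such that
$$\tau_{g_j}\ge\min\{\tau_g,\ \tau_{g_i}:i\ne j\}-C\quad\text{for all }j\le m.$$
For a sufficiently large $y\in R$, apply this to the index $j$ for which $\tau_{g_j}(y)$ is least. By \eqref{e3} we have $\tau_{g_i}(y)>\tau_{g_j}(y)+C$ for all $i\ne j$, so $\tau_{g_j}(y)\ge\tau_g(y)-C$. Thus
$$\min_{i\le m}\tau_{g_i}(y)\ge\tau_g(y)-C\quad\text{for almost all }y\in R.$$

Now take a sufficiently large $t\ge2C$ with $\ell_g(t)\le b(t)$. By \eqref{e1}, $\tau_g(\eta(t))\ge t$. Hence $\tau_{g_i}(\eta(t))\ge t-C$ for all $i\le m$, and by \eqref{e1} again,
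$$\ell_{g_i}(t-C)\le2\eta(t)\le2\eta(2(t-C)).$$
There are infinitely many such $t$, which contradicts \eqref{e4}.
\end{proof}

\section{$\U$-Boundedness of admissible groups}\label{s_adm}

We first relate frames to the boundedness properties.

\begin{lemma}\label{dictionary}
Let $\Gamma$ be an $\w$-bounded group and $S\subset\Gamma$.
\begin{enumerate}
\item If $S$ lies in an $o$-bounded subgroup of $\Gamma$, then the family $\{\ell_g:g\in S\}$ is not dominating, whatever the frame.
\item If $S$ is $\U$-bounded, then it is small for every frame. Conversely, $S$ is $\U$-bounded if each sequence of neighborhoods of the unit is refined by a frame for which $S$ is small.
\item A union of fewer than $\dd$ $\U$-bounded sets is $\U$-bounded.
\item If $\Gamma$ is Polish and $S$ is a $\U$-bounded subgroup, then $S$ is covered by at most $\kappa$ compact subsets of $\Gamma$.
\end{enumerate}
\end{lemma}

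\begin{proof}
(1) Apply $o$-boundedness to infinitely many disjoint subsequences of $\la V_{t+1}\ra_{t\in\w}$. This gives finite sets $\Phi_t$ such that each $g\in S$ lies in $\Phi_tV_{t+1}$ for infinitely many $t$. Choose $b(t)$ with $\Phi_t\subset F_{b(t)}V_{t+1}$. Then $g\in\Phi_tV_{t+1}$ implies $\ell_g(t)\le b(t)$.

(2) The first assertion is proved in the same way. For the second take $\Phi_t=F_{b(t)}$, where $b$ is a $\le_\U$-bound of the functions $\ell_g$, $g\in S$.

(3) This follows from (2) and Lemma~\ref{basic}(1).

(4) Take a frame in which the sets $V_t$ form a base at the unit, and let $b\in\mon$ be a $\le_\U$-bound of the functions $\ell_g$, $g\in S$. The sets $P_R=\{g\in\Gamma:\ell_g\le b\circ\nu_R\}$, $R\in\B$, cover $S$ and are totally bounded in the left uniformity. As $S=S^{-1}$, the sets $P_R\cap P_{R'}^{-1}$, $R,R'\in\B$, also cover $S$. They are totally bounded in the two-sided uniformity, in which $\Gamma$ is complete. Hence their closures are compact.
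\end{proof}

The next lemma is our main source of subadditive subgroups.

\begin{lemma}\label{AL}
Let $\Gamma$ be an $\w$-bounded group, $A$ a normal subgroup which is $\sigma$-balanced in its own topology, and $L$ a $\sigma$-compact subgroup. Then every sequence of neighborhoods of the unit is refined by a frame for which the subgroup $AL$ is subadditive.
\end{lemma}

\begin{proof}
Write $L=\bigcup_tL_t$ and $A=\bigcup_tB_t$ as increasing unions of symmetric sets containing $1$, where each $L_t$ is compact and each $B_t$ is balanced in $A$. Choose the neighborhoods $V_t$, refining the given sequence, so that with $W_t=V_t\cap A$ we have
$$sV_{t+1}s^{-1}\subset V_t\quad(s\in L_t),\qquad\quad aW_{t+1}a^{-1}\subset W_t\quad(a\in B_t).$$
Then choose symmetric finite sets $F_j$ completing the frame, so that for all $t\le j$,
\begin{enumerate}
\item[(i)] $F_jF_j\subset F_{j+1}$;
\item[(ii)] $L_jF_jL_j\subset F_{j+1}V_j$;
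\item[(iii)] $A\cap F_jV_{t+1}\subset F_{j+1}W_t$.
\end{enumerate}
Condition (ii) can be met by compactness. To meet (iii), put into $F_{j+1}$ a point of each nonempty set $A\cap xV_{t+1}$, where $x\in F_j$ and $t\le j$.

Let $g=as$ and $h=a's'$, where $a,a'\in A$ and $s,s'\in L$. Put $r=s(s')^{-1}$ and $p=r(a')^{-1}$, so that $gh^{-1}=ap$. Fix $c_0$ with $s,s',r\in L_{c_0}$ and $a'\in B_{c_0}$. We show that $c=c_0+6$ is as required. Suppose that $g,h\in F_jV_t$ and $c\le t\le j$. By (ii),
$$a=gs^{-1}\in F_js^{-1}V_{t-1}\subset F_{j+1}V_jV_{t-1}\subset F_{j+1}V_{t-2}.$$
By (iii), $a\in F_{j+2}W_{t-3}$. Likewise $a'=xw$ for some $x\in F_{j+2}$ and $w\in W_{t-3}$. Therefore
$$(a')^{-1}=x^{-1}\cdot a'w^{-1}(a')^{-1}\in F_{j+2}W_{t-4},$$
and (ii) gives $p\in F_{j+3}V_{j+2}V_{t-4}\subset F_{j+3}V_{t-5}$. Since $A$ is normal,
$$p^{-1}W_{t-3}\,p=a'r^{-1}W_{t-3}\,r(a')^{-1}\subset a'W_{t-4}(a')^{-1}\subset W_{t-5}.$$
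Finally, by (i),
$$gh^{-1}\in F_{j+2}W_{t-3}\,p\subset F_{j+2}\,p\,W_{t-5}\subset F_{j+4}V_{t-6}\subset F_{j+c}V_{t-c}.\qedhere$$
\end{proof}

\begin{theorem}\label{admissible}
Every $o$-bounded admissible group $G$ is $\U$-bounded.
\end{theorem}

\begin{proof}
Theorem~\ref{criterion} and Lemma~\ref{dictionary}(1),(2) give the following principle.
\begin{itemize}
\item[$(*)$] Let $G$ be an $o$-bounded subgroup of an $\w$-bounded group $\Gamma$, and let $H$ be a subgroup of $G$. If every sequence of neighborhoods of the unit of $\Gamma$ is refined by a frame for which $H$ is subadditive, then $H$ is $\U$-bounded.
\end{itemize}
We consider the four kinds of admissible groups in turn.
\smallskip

(a) If $G$ is $\sigma$-balanced, apply $(*)$ and Lemma~\ref{AL} with $\Gamma=A=G$ and $L=\{1\}$.
\smallskip

(b) Let $G$ be a subgroup of a product of locally compact groups. Given a sequence of neighborhoods, choose the $V_t$, $t\ge1$, of the form $G\cap\pi_t^{-1}(K_t)$. Here $\pi_t$ is the projection onto a finite subproduct, and $K_t$ is a compact neighborhood of the unit in it.

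For finite $F\subset G$ and $t\ge1$, the image under $\pi_t$ of the set $FV_t(FV_t)^{-1}$ is relatively compact. So this set is covered by finitely many translates $xV_t$ with $x\in G$. We can therefore choose the sets $F_j$ so that $F_jV_t(F_jV_t)^{-1}\subset F_{j+1}V_t$ for all $t\le j$. Then $G$ is subadditive, and $(*)$ applies with $\Gamma=H=G$.
\smallskip

(c) We use induction on the length $n$ of the chain $\Gamma_0\subset\dots\subset\Gamma_n=\Gamma$, the case $n=0$ being trivial. Let $A=\Gamma_1$, and let $\pi:\Gamma\to\Gamma/A$ be the quotient map. The Polish group $\Gamma/A$ has such a chain of length $n-1$, and $\pi(G)$ is $o$-bounded. So $\pi(G)$ is $\U$-bounded by the inductive hypothesis. By Lemma~\ref{dictionary}(4) it is covered by compact sets $C_\alpha$, $\alpha<\kappa$.

Under an open continuous surjection between Polish spaces, each compact set is the image of a compact set \cite[Ch.~IX, \S2]{Bou}. Hence there are $\sigma$-compact subgroups $L_\alpha\subset\Gamma$ with $C_\alpha\subset\pi(L_\alpha)$. Then
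$$G=\bigcup_{\alpha<\kappa}(G\cap AL_\alpha).$$
Each subgroup $G\cap AL_\alpha$ is $\U$-bounded by $(*)$ and Lemma~\ref{AL}. By Lemma~\ref{dictionary}(3), so is $G$.
\smallskip

(d) Let $G$ be solvable, and let $\la O_n\ra_{n\in\w}$ be a sequence of neighborhoods of the unit. By Guran's theorem \cite{Gu81}, the $\w$-bounded group $G$ embeds into a product of second countable groups. Hence there are a continuous homomorphism $\pi$ of $G$ onto a second countable group $H$ and neighborhoods $O_n'$ of the unit of $H$ with $\pi^{-1}(O_n')\subset O_n$.

The two-sided completion of $H$ is a solvable Polish group. The closures of the terms of its derived series form a chain as in (c), with abelian quotients. Thus $H$ is $\U$-bounded. Take finite subsets of $H$ witnessing this for $\la O_n'\ra_{n\in\w}$, and lift them to finite subsets of $G$. These are as required for $\la O_n\ra_{n\in\w}$.
\end{proof}

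\section{Near coherence and measures}\label{s_meas}

The use of a $P$-point to merge countably many requirements has one more application. By a {\em measure} we mean a finitely additive probability measure on all subsets of $\w$ that vanishes on finite sets. A measure is {\em nearly ultra} if its image under some finite-to-one map is two-valued. P.~Borodulin-Nadzieja, J.~Cancino-Manr\'iquez, and A.~Morawski \cite{BCM} proved that every measure is nearly ultra under the Filter Dichotomy, see also \cite[\S3]{BMMS}. That principle is strictly stronger than NCF \cite{MS09}.

\begin{theorem}\label{measures}
NCF holds if and only if every measure is nearly ultra.
\end{theorem}

\begin{proof}
For the ``if'' part apply the assumption to the average of the two-valued measures defined by two ultrafilters.

Now assume NCF, let $\U$ be as in Section~\ref{s_large}, and let $\mu$ be a measure. For a monotone surjection $\varphi$ put $\N_\varphi=\{\varphi^{-1}(\varphi(R)):R\in\U\}$. Since $\U$ is a $P$-point, some $N_\varphi\in\N_\varphi$ has the least measure. As $\N_\varphi$ is a filter base, $\mu(N_\varphi\setminus N)=0$ for all $N\in\N_\varphi$. Write $\varphi\preceq\psi$ if each member of $\N_\psi$ contains a member of $\N_\varphi$. In this case $\mu(N_\varphi\setminus N_\psi)=0$.

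Any countably many maps $\varphi_n$ have a $\preceq$-upper bound. Indeed, partition $\w$ into consecutive finite intervals $I_k$ so that, for each $n$, almost every fiber of $\varphi_n$ meets at most two of them. There is $i<3$ with $\bigcup_kI_{3k+i+1}\in\U$. Let $\psi$ be a monotone surjection which is constant on each set $I_{3k+i}\cup I_{3k+i+1}\cup I_{3k+i+2}$. For each $n$ and $\U$-many $y$, the fiber of $\varphi_n$ containing $y$ lies in a fiber of $\psi$. Hence $\varphi_n\preceq\psi$.

It follows that $\mu(N_\varphi)$ attains its maximum at some map $\chi$. If $\mu(N_\chi)=1$, then the image of $\mu$ under $\chi$ equals $1$ on all members of $\chi(\U)$, and we are done.

Otherwise there is an ultrafilter $\V$ containing all sets that differ from $\w\setminus N_\chi$ by a null set. By NCF there is $\varphi$ with $\varphi(\V)=\varphi(\U)$, that is, with $\N_\varphi\subset\V$. Take $\psi\succeq\varphi,\chi$. Then $N_\psi\in\V$. On the other hand, by the maximality of $\mu(N_\chi)$, the sets $N_\psi$ and $N_\chi$ differ by a null set. So $\w\setminus N_\psi\in\V$, a contradiction.
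\end{proof}

\section{Characterizing near coherence of filters}\label{s_final}

It remains to see what happens when NCF fails. The following proposition is essentially due to Banakh, Nickolas, and Sanchis \cite{BNS}; we prove it for the reader's convenience.

\begin{proposition}\label{converse}
If NCF fails, then there are subgroups $G,G'$ of $\IZ^\w$ such that all finite powers of $G$ and of $G'$ are $o$-bounded, while $G\times G'$ is not.
\end{proposition}

\begin{proof}
Let $\V,\V'$ be ultrafilters witnessing the failure of NCF. For $x\in\IZ^\w$ put $\hat x(n)=\max_{i\le n}|x(i)|$. Let $G$ consist of all $x$ such that, for some constant $C$, we have $\hat x(n)\le Cn$ for $\V$-many $n$. Define $G'$ from $\V'$ in the same way.

We use the criterion of \cite[Theorem~7]{MST}, together with the identification of $\IZ^\w\times\IZ^\w$ with $\IZ^\w$: a subgroup $H$ of $(\IZ^\w)^k$ is $o$-bounded if and only if there is $f$ such that every $(x_1,\dots,x_k)\in H$ satisfies $\max_i\hat x_i(n)\le f(n)$ for infinitely many $n$. For the powers of $G$ and $G'$ the function $f(n)=n^2$ works.

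Now let $f$ be any strictly increasing function. Choose $0=a_0<a_1<\cdots$ with $a_{j+1}>f(a_j)$, and let $\varphi$ take the value $j$ on $[a_j,a_{j+1})$. The ultrafilter $\varphi(\V)$ is not the shift of $\varphi(\V')$ by $-1$, $0$, or $1$. Otherwise one of the maps $j\mapsto\lfloor j/2\rfloor$ and $j\mapsto\lfloor(j+1)/2\rfloor$ would send these two ultrafilters to the same one. So there are $S\in\varphi(\V)$ and $S'\in\varphi(\V')$ with $|s-s'|\ge2$ for all $s\in S$ and $s'\in S'$.

Put $x(a_j)=f(a_{j+1})$ whenever $j,j+1\notin S$, and let $x$ vanish elsewhere. Define $x'$ from $S'$ in the same way. If $\varphi(n)=s\in S$ and $s\ge1$, then $\hat x(n)\le f(a_{s-1})<a_s\le n$. Thus $x\in G$, and similarly $x'\in G'$. Each pair $\{j,j+1\}$ misses $S$ or $S'$, so $\max\{\hat x(n),\hat x'(n)\}>f(n)$ for all $n$. Hence $G\times G'$ is not $o$-bounded.
\end{proof}

Theorem~\ref{main} is contained in the following statement.

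\begin{theorem}\label{final}
The following conditions are equivalent:
\begin{enumerate}
\item NCF holds;
\item There are an ultrafilter $\U$ and $m\ge1$ such that every multicovered space with Menger $m$-th power is $\U$-Menger;
\item There is $m\ge1$ such that $G\times H$ is $o$-bounded for all topological groups $G,H$ with $o$-bounded $m$-th powers;
\item There is an ultrafilter $\U$ such that every $o$-bounded admissible group is $\U$-bounded;
\item The product of any two $o$-bounded admissible groups is $o$-bounded;
\item Every measure on $\w$ is nearly ultra.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Ra(2)$ and $(1)\Ra(4)$ are Theorems~\ref{power} and \ref{admissible}. The product of two $\U$-bounded groups is $\U$-bounded, and hence $o$-bounded. This gives $(2)\Ra(3)$ and $(4)\Ra(5)$. Since abelian groups are admissible, Proposition~\ref{converse} yields $(3)\Ra(1)$ and $(5)\Ra(1)$. Finally, $(1)\Leftrightarrow(6)$ is Theorem~\ref{measures}.
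\end{proof}

\begin{remark}
We do not know whether NCF implies condition (3) of Theorem~\ref{final} with $m=1$. Subgroups of the group of all permutations of $\w$ are a natural test case not covered by our method. Nor do we know whether Theorem~\ref{index} always holds with $m=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNS} T.~Banakh, P.~Nickolas, M.~Sanchis, {\em Filter games and pathological subgroups of a countable product of lines}, J. Aust. Math. Soc. {\bf 81} (2006), 321--350.

\bibitem{BRZ} T.~Banakh, D.~Repov\v{s}, L.~Zdomskyy, {\em $o$-Boundedness of free topological groups}, Topology Appl. {\bf 157} (2010), 466--481.

\bibitem{BZ06} T.~Banakh, L.~Zdomskyy, {\em Selection principles and infinite games on multicovered spaces}, in: Selection Principles and Covering Properties in Topology, Quad. Mat. {\bf 18}, 2006.

\bibitem{BZs} T.~Banakh, L.~Zdomskyy, {\em The coherence of semifilters: a survey}, in: Selection Principles and Covering Properties in Topology, Quad. Mat. {\bf 18}, 2006.

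\bibitem{BST} T.~Bartoszy\'nski, S.~Shelah, B.~Tsaban, {\em Additivity properties of topological diagonalizations}, J. Symbolic Logic {\bf 68} (2003), 1254--1260.

\bibitem{Bl86} A.~Blass, {\em Near coherence of filters. I. Cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic {\bf 27} (1986), 579--591.

\bibitem{BS87} A.~Blass, S.~Shelah, {\em There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic {\bf 33} (1987), 213--243.

\bibitem{BCM} P.~Borodulin-Nadzieja, J.~Cancino-Manr\'iquez, A.~Morawski, {\em P-measures in models without P-points}, arXiv:2401.14042.

\bibitem{BMMS} P.~Borodulin-Nadzieja, A.~Mart\'inez-Celis, A.~Morawski, J.~\'Swierczy\'nska, {\em On the Rudin--Blass ordering of measures}, arXiv:2504.14678.

\bibitem{Bou} N.~Bourbaki, {\em General Topology, Chapters 5--10}, Springer, Berlin, 1989.

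\bibitem{Gu81} I.~Guran, {\em On topological groups close to being Lindel\"of}, Soviet Math. Dokl. {\bf 23} (1981), 173--175.

\bibitem{HTZ} J.~He, B.~Tsaban, S.~Zhang, {\em Menger-bounded groups and axioms about filters}, Topology Appl. {\bf 309} (2022).

\bibitem{Ke76} J.~Ketonen, {\em On the existence of $P$-points in the Stone--\v{C}ech compactification of integers}, Fund. Math. {\bf 92} (1976), 91--94.

\bibitem{MST} M.~Machura, S.~Shelah, B.~Tsaban, {\em Squares of Menger-bounded groups}, Trans. Amer. Math. Soc. {\bf 362} (2010), 1751--1764.

\bibitem{Mi08} H.~Mildenberger, {\em Cardinal characteristics for Menger-bounded subgroups}, Topology Appl. {\bf 156} (2008), 130--137.

\bibitem{MS09} H.~Mildenberger, S.~Shelah, {\em The near coherence of filters principle does not imply the filter dichotomy principle}, Trans. Amer. Math. Soc. {\bf 361} (2009), 2305--2317.

\bibitem{Tk98} M.~Tkachenko, {\em Introduction to topological groups}, Topology Appl. {\bf 86} (1998), 179--231.

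\bibitem{Ts02} B.~Tsaban, {\em A diagonalization property between Hurewicz and Menger}, Real Anal. Exchange {\bf 27} (2001/02), 757--763.

\bibitem{Ts06} B.~Tsaban, {\em $o$-bounded groups and other topological groups with strong combinatorial properties}, Proc. Amer. Math. Soc. {\bf 134} (2006), 881--891.

\end{thebibliography}

\end{document}
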